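\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\co}{co}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A direct approach to the $G$-Daugavet property]{A direct approach to the consequences of the $G$-Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas, del R\'io and Raunig proved that a Banach space $X$ with the $G$-Daugavet property and $\sup_{g\in G}\|g-\id_X\|<2$ fails the Radon-Nikod\'ym property, has a unit ball which is not slicely countably determined and, if the action is continuous, contains $\ell_1$. We give a short proof of this theorem. The copy of $\ell_1$ is constructed by a single induction which uses only the Hahn-Banach and Krein-Milman theorems and Choquet's lemma. The proof covers real and complex scalars at once and does not need the action to be continuous.
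\end{abstract}

\maketitle

\section{Introduction}

Daugavet \cite{Dau} discovered that $\|\id+T\|=1+\|T\|$ for compact operators $T$ on $C[0,1]$. When this identity holds for all rank-one operators on a Banach space $X$, one says that $X$ has the \emph{Daugavet property}. Such a space contains $\ell_1$ and fails the Radon-Nikod\'ym property (RNP) \cite{KSSW}, and its unit ball is not slicely countably determined (SCD) \cite{AKMMS}.

Dantas, del R\'io and Raunig \cite{DRR} extended this notion to \emph{$G$-Banach spaces}, that is, Banach spaces on which a group $G$ acts by surjective linear isometries. Such a space $X$ has the \emph{$G$-Daugavet property} ($G$-DPr) if
\begin{equation}\label{eq:GDE}
\sup_{g\in G}\|g+R\|=1+\|R\|
\end{equation}
for every rank-one operator $R$ on $X$. (Their definition uses $\|\id_X+gR\|$, which equals $\|g^{-1}+R\|$.) The trivial group gives the Daugavet property, and the group of unimodular scalars gives the alternative Daugavet property of \cite{MO}. The $G$-DPr can hold in a Hilbert space, so the classical consequences require a restriction on the action. The one found in \cite{DRR} is expressed through
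\[
\alpha_G(X)=\sup\{\|gx-x\|: g\in G,\ x\in S_X\}=\sup_{g\in G}\|g-\id_X\|.
\]
The purpose of this note is to give a simple proof of the resulting theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a real or complex $G$-Banach space with the $G$-DPr and $\alpha_G(X)<2$. Then:
\begin{enumerate}
\item $X$ contains an isomorphic copy of $\ell_1$;
\item neither $X$ nor $X^*$ has the RNP;
\item $B_X$ is not an SCD set.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 5.7]{DRR} together with \cite[Corollary 5.15]{DRR}, except that there (1) is stated for continuous actions and the assertion on $X^*$ for real spaces.

The difficult item is (1). Its proof in \cite{DRR} passes through a separable determination theorem for pairs consisting of a subspace and a subgroup, a Baire category argument for SCD operators, and a group version of the numerical index. It also invokes the theorem that separable bounded convex sets without $\ell_1$-sequences are SCD \cite[Theorem 2.22]{AKMMS}. That theorem is proved in \cite{AKMMS} by means of compact sets of first Baire class functions and a result of Todor\v{c}evi\'c \cite{Tod}. We use none of these tools. We do not use Rosenthal's $\ell_1$-theorem or any result of \cite{DRR} either.

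\subsection{Outline of the results}

It costs nothing to work with an operator $T$ in the place of $-\id_X$, so we prove the following statement.

\begin{theorem}\label{thm:op}
Let $X$ be a $G$-Banach space with the $G$-DPr, and let $T$ be a norm-one operator on $X$ such that $\beta:=\sup_{g\in G}\|g+T\|<2$. Then:
\begin{enumerate}
\item $T$ is bounded below on a subspace of $X$ isomorphic to $\ell_1$;
\item if a slice of $T(B_X)$ contains a point $w$, then its diameter is at least $\|w\|+1-\beta$;
\item $T(B_X)$ is not an SCD set.
\end{enumerate}
\end{theorem}

In Section \ref{sec:slices} we attach to each non-empty open set $U$ of extreme points of $B_{X^*}$ the set $L(U)$ of those $y\in B_X$ for which some $f\in U$ keeps $\re f(Ty)$ below a fixed level $a$. We show that $L(U)$ contains a convex set meeting any given sequence of slices. This gives (2) and (3) immediately. It also shows that $L(U)$ is weakly open and weakly dense in $B_X$, so finitely many of these sets can be intersected. In Section \ref{sec:proofs} we choose the vectors of an $\ell_1$-sequence in such intersections.

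Several ingredients come from earlier work. Lemma \ref{lem:one} is a form of the density statements \cite[Proposition 4.2]{AKMMS} and \cite[Proposition 4.22]{DRR}; see also \cite[Theorem 3.6]{KMMP}. The nested open sets in Lemma \ref{lem:convex} take the place of the Baire argument of \cite[Section 4]{AKMMS}, and our proof of (2) is close to the already short one in \cite[Theorem 5.2]{DRR}. Lemma \ref{lem:dense} is a variant of the passage from slices to weakly open sets by Bourgain's lemma, which Shvydkoy \cite{Shv} used to prove Theorem \ref{thm:op}(1) for the trivial group. Obtaining $\ell_1$ from an independent family of sets is Rosenthal's method \cite{Ros, OR}, adapted to complex scalars by Dor \cite{Dor}. What we add is the observation that the weak density of the sets $L(U)$ produces such a family directly.

\subsection{Notation}

Throughout, $X\neq\{0\}$ is a Banach space over $\K=\R$ or $\C$, with closed unit ball $B_X$ and unit sphere $S_X$. A \emph{slice} of a bounded set $A\subseteq X$ is a non-empty set of the form $\{y\in A:\re\varphi(y)>r\}$, where $\varphi\in X^*$ and $r\in\R$. For $\varphi\in S_{X^*}$ and $\delta>0$ we put
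\[
S(\varphi,\delta)=\{y\in B_X:\re\varphi(y)>1-\delta\}.
\]
Every slice of $B_X$ contains a set of this kind. A bounded convex set $A$ is \emph{SCD} if it has a sequence of slices such that $A\subseteq\overline{\co}(B)$ whenever $B\subseteq A$ meets each of them.

We write $E$ for the set of extreme points of $B_{X^*}$, with the relative weak$^*$ topology, and we use two standard facts about it.
\begin{itemize}
\item[(E1)] For every $z\in X$ there is $f\in E$ with $f(z)=\|z\|$. This follows from the Krein-Milman theorem.
\item[(E2)] Every non-empty open subset of $E$ contains $\{f\in E:\re f(z)>1-\delta\}$ for some $z\in S_X$ and $\delta>0$. This follows from Choquet's lemma \cite[Lemma 3.69]{FHHMZ}, by which the weak$^*$ slices of $B_{X^*}$ containing a given extreme point form a base of its weak$^*$ neighbourhoods in $B_{X^*}$.
\end{itemize}

\section{Slices and extreme functionals}\label{sec:slices}

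In this section $X$, $T$ and $\beta$ are as in Theorem \ref{thm:op}. The first lemma is the only place where the $G$-DPr is used.

\begin{lemma}\label{lem:one}
Let $U\subseteq E$ be non-empty and open, let $S$ be a slice of $B_X$ and let $\delta>0$. Then there are $f\in U$, $y\in S$ and $g\in G$ with $\re f(gy)>1-\delta$.
\end{lemma}

\begin{proof}
After decreasing $\delta$, we may assume that $\delta<1$ and, by (E2), that
\[
\{f\in E:\re f(z)>1-\delta\}\subseteq U\quad\text{and}\quad S(\varphi,\delta)\subseteq S
\]
for some $z\in S_X$ and $\varphi\in S_{X^*}$. Applying \eqref{eq:GDE} to $R=\varphi(\cdot)z$, we find $g\in G$ and $y\in B_X$ with $\|gy+\varphi(y)z\|>2-\delta$. Multiplying $y$ by a unimodular scalar, we arrange that $\varphi(y)\geq0$. By (E1) there is $f\in E$ with
\[
\re f(gy)+\varphi(y)\re f(z)>2-\delta.
\]
Neither summand exceeds $1$, so both exceed $1-\delta>0$. Hence each of $\re f(gy)$, $\varphi(y)$ and $\re f(z)$ exceeds $1-\delta$. In particular, $y\in S$ and $f\in U$.
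\end{proof}

Now fix a number $a>\beta-1$. For a non-empty open set $U\subseteq E$, define
\[
L(U)=\{y\in B_X:\re f(Ty)<a\text{ for some }f\in U\}.
\]

\begin{lemma}\label{lem:convex}
For every sequence $(S_n)$ of slices of $B_X$, there is a convex set $C\subseteq L(U)$ which meets every $S_n$.
\end{lemma}

\begin{proof}
Put $U_0=U$. Given a non-empty open set $U_{n-1}\subseteq E$, apply Lemma \ref{lem:one} with $\delta=a+1-\beta$ to get $f\in U_{n-1}$, $y_n\in S_n$ and $g\in G$ with $\re f(gy_n)>\beta-a$. Then
\[
\re f(Ty_n)\leq\|g+T\|-\re f(gy_n)<a,
\]
so the open set $U_n=\{h\in U_{n-1}:\re h(Ty_n)<a\}$ is non-empty and the induction continues. Any $h\in U_n$ satisfies $\re h(Ty)<a$ for all $y\in\co\{y_1,\dots,y_n\}$. Thus $C=\co\{y_n:n\in\N\}$ is contained in $L(U)$.
\end{proof}

\begin{lemma}\label{lem:dense}
The set $L(U)$ is open and dense in $B_X$ for the relative weak topology.
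\end{lemma}

\begin{proof}
It is open because it is a union of slices. For density, let $F\neq\{0\}$ be a finite-dimensional subspace of $X^*$ and define $Q:X\to F^*$ by $(Qy)(\varphi)=\varphi(y)$. It suffices to show that $Q(L(U))$ is dense in $Q(B_X)$.

Lemma \ref{lem:convex} gives a convex set $C\subseteq L(U)$ which meets $S(\varphi,1/m)$ for all $m\in\N$ and all $\varphi$ in a countable dense subset of $S_F$. Then $\sup_{y\in C}\re\varphi(y)=1$ for every $\varphi\in S_F$. So no point of $Q(B_X)$ can be strictly separated from the convex set $Q(C)$, and $Q(B_X)\subseteq\overline{Q(C)}$ by the Hahn-Banach theorem.
\end{proof}

\section{Recovering the classical consequences}\label{sec:proofs}

\subsection{Diameters of slices and SCD sets}

\begin{proof}[Proof of Theorem \ref{thm:op}(2) and (3)]
Let $w\in T(B_X)$, $a>\beta-1$ and $b<\|w\|$. The open set $U=\{f\in E:\re f(w)>b\}$ is non-empty by (E1), and the definition of $L(U)$ gives
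\[
\|w-Ty\|>b-a\qquad(y\in L(U)).
\]
Let $(S_n)$ be any sequence of slices of $T(B_X)$. The sets $B_X\cap T^{-1}(S_n)$ are slices of $B_X$. By Lemma \ref{lem:convex}, there is therefore a convex set $T(C)\subseteq T(B_X)$ which meets every $S_n$ and lies at distance at least $b-a$ from $w$.

For (2), take all $S_n$ equal to the given slice and let $a\downarrow\beta-1$ and $b\uparrow\|w\|$. For (3), use $\|T\|=1>\beta-1$ to choose $w$, $a$ and $b$ with $\beta-1<a<b<\|w\|$. Then $w\notin\overline{T(C)}$, so no sequence $(S_n)$ satisfies the definition of an SCD set.
\end{proof}

\subsection{The copy of $\ell_1$}

\begin{proof}[Proof of Theorem \ref{thm:op}(1)]
Fix $a\in(\beta-1,1)$ and put $d=1-a$. By compactness of $S_\K$, there is a finite set $\Theta\subseteq S_\K$ such that every $c\in\K$ satisfies $\bigl|\theta c-|c|\bigr|\leq d|c|/4$ for some $\theta\in\Theta$. Let $N$ be the cardinality of $\Theta$ and put $\e=d/(8N)$.

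\smallskip
\noindent\textbf{Construction.} We choose $y_0,y_1,\ldots\in B_X$ so that, for every $n\geq0$ and every $A\subseteq\{1,\dots,n\}$, the open set
\[
U_{n,A}=\left\{f\in E:\
\begin{aligned}
&\re f(Ty_k)<a&&\text{for }k\in A,\\
&|f(Ty_k)-1|<\e&&\text{for }k\in\{0,\dots,n\}\setminus A
\end{aligned}\right\}
\]
is non-empty. Start with any $y_0\in B_X$ such that $\|Ty_0\|>1-\e$. Then $U_{0,\emptyset}\neq\emptyset$ by (E1).

Suppose that $y_0,\dots,y_n$ have been chosen, and pick $f_A\in U_{n,A}$ for each $A\subseteq\{1,\dots,n\}$. The set
\[
V=\{y\in B_X:|f_A(Ty)-1|<\e\text{ for all }A\subseteq\{1,\dots,n\}\}
\]
is relatively weakly open and contains $y_0$. The finitely many sets $L(U_{n,A})$ are weakly open and dense in $B_X$ by Lemma \ref{lem:dense}, so we can choose
\[
y_{n+1}\in V\cap\bigcap_{A\subseteq\{1,\dots,n\}}L(U_{n,A}).
\]
Since $y_{n+1}\in V$, we have $f_A\in U_{n+1,A}$. Since $y_{n+1}\in L(U_{n,A})$, the set $U_{n+1,A\cup\{n+1\}}$ is non-empty too. This completes the induction.

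\smallskip
\noindent\textbf{Estimate.} Let $c_1,\dots,c_n\in\K$ satisfy $\sum_k|c_k|=1$. We claim that $\|\sum_kc_kTy_k\|\geq\e$. By the pigeonhole principle, after multiplying all the $c_k$ by one element of $\Theta$, there is $A\subseteq\{1,\dots,n\}$ with
\[
\sum_{k\in A}|c_k|\geq\frac1N\qquad\text{and}\qquad\bigl|c_k-|c_k|\bigr|\leq\frac d4|c_k|\quad(k\in A).
\]
Take $f\in U_{n,\emptyset}$ and $h\in U_{n,A}$, and put $t_k=(f-h)(Ty_k)$. If $k\notin A$, then $|t_k|<2\e$. If $k\in A$, then $\re t_k>d-\e$ and $|t_k|\leq2$, so $\re(c_kt_k)\geq(d/2-\e)|c_k|$. Consequently,
\[
2\Bigl\|\sum_{k=1}^nc_kTy_k\Bigr\|\geq\re\sum_{k=1}^nc_kt_k\geq\frac d2\sum_{k\in A}|c_k|-2\e\geq\frac{d}{2N}-2\e=2\e,
\]
as claimed. By homogeneity, for arbitrary scalars,
\[
\e\sum_{k=1}^n|c_k|\leq\Bigl\|T\sum_{k=1}^nc_ky_k\Bigr\|\leq\Bigl\|\sum_{k=1}^nc_ky_k\Bigr\|\leq\sum_{k=1}^n|c_k|.
\]
Thus the closed linear span of $(y_k)_{k\geq1}$ is isomorphic to $\ell_1$, and $T$ is bounded below on it.
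\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:op} to $T=-\id_X$, for which $\beta=\alpha_G(X)$ and $T(B_X)=B_X$. This gives (1) and (3). Every slice of $B_X$ contains points of norm arbitrarily close to $1$, so its diameter is at least $2-\alpha_G(X)>0$. The unit ball of a space with the RNP has slices of arbitrarily small diameter \cite[Chapter V]{DU}, so $X$ fails the RNP. Finally, if $X^*$ had the RNP, then every separable subspace of $X$ would have a separable dual \cite{Ste}, which contradicts (1).
\end{proof}

We end with two remarks, neither of which was used above.

\begin{remark}
Theorem \ref{thm:op}(1) says that, on a space with the $G$-DPr, every norm-one operator which fixes no copy of $\ell_1$ satisfies \eqref{eq:GDE}. For the trivial group this is \cite[Theorem 4]{Shv}. For $G=S_\K$ it was obtained in \cite[Section 5]{AKMMS} from the theory of SCD sets. Together with \cite[Lemma 4.16]{DRR}, it also removes the continuity assumption from \cite[Corollary 4.26]{DRR}: a space with the $G$-DPr and without copies of $\ell_1$ has $G$-numerical index one.
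\end{remark}

\begin{remark}
The classical construction of $\ell_1$ in \cite{KSSW} adds one almost $\ell_1$-orthogonal vector at a time. Perturbing it by the action replaces the constant $1$ by $1-\alpha_G(X)$, which is useful only if $\alpha_G(X)<1$. But then the action is trivial, by a theorem going back to Cox (see \cite{Wal}). Indeed, for $g\in G$ the averages $M_n=\frac1n\sum_{k=0}^{n-1}g^k$ satisfy $\|M_n-\id_X\|\leq\alpha_G(X)$, so
\[
(1-\alpha_G(X))\|gx-x\|\leq\|M_n(gx-x)\|=\frac{\|g^nx-x\|}{n}\longrightarrow0\qquad(x\in X).
\]
Hence Theorem \ref{thm:main} goes beyond the classical case only when $1\leq\alpha_G(X)<2$. In particular, \cite[Problem 5.11]{DRR} has a negative answer: it asks for spaces with the $G$-DPr, without the Daugavet property, and with $\alpha_G(X)$ arbitrarily small.
\end{remark}

\end{document}
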